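\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\hinf}{\mathop{\hat{\inf}}}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Lattice homomorphisms on convex functions in windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
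\maketitle

\begin{abstract}
We study transforms of convex functions which respect the maximum and
the convex minimum of two functions, and do not raise the number of
variables. Injectivity, surjectivity and continuity are not assumed.
The transform is defined on the convex functions lying between two
given ones, the larger of which has no line in its closed epi-graph.
We show that on each component of the region between the two graphs,
either the transform ignores all compact perturbations, or it is given
by a fractional linear point map. This strengthens the theorems of
Artstein-Avidan, Florentin and Milman on $Cvx(K)$ and $Cvx_0(K)$, and
describes the order isomorphisms between any two such classes. It also
characterizes the Legendre transform without assuming invertibility.
\end{abstract}

\section{Introduction}
Several basic transforms of convexity are determined by the way they
act on inequalities. Artstein-Avidan and Milman proved this for the
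Legendre transform \cite{AM}, and for the two dualities of non negative
convex functions vanishing at the origin \cite{AM2}. Artstein-Avidan,
Florentin and Milman \cite{AFM} then considered functions on a
``window'', that is, a convex set $K\subseteq\R^n$. Their main results
(Theorems 4.2 and 5.2 there) say that order isomorphisms of the classes
$Cvx(K)$ and $Cvx_0(K)$ move epi-graphs by a fractional linear map. For
$Cvx(K)$ they also treat injective transforms which respect suprema and
infima of \emph{arbitrary} families (Theorem 4.3). The extensions of
\cite{AM} to Banach spaces in \cite{IRS} and \cite{CL} again concern
bijections.

For convex sets, invertibility is often unnecessary. Gruber determined
all endomorphisms of the lattices of convex bodies \cite{G1} and of
norms \cite{G2}. Theorems of this kind were later proved for bodies
around the origin \cite{BS}, cones \cite{Sch}, closed convex sets
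\cite{Slo} and pseudo-cones \cite{XLL}. Allgaier and Weisshaupt
\cite{AW} treated homomorphisms on convex bodies which raise the
dimension by one, including some with values in classes of functions.
In these results the sets are not confined to a window.

Here we prove a theorem of Gruber's type for all the classes above and
many others, namely for intervals $\{f:g\le f\le h\}$ in $Cvx(K)$. We
assume only that the transform respects the two lattice operations on
\emph{pairs} of functions. A window admits homomorphisms which see only
its boundary, such as evaluation at an extreme point. Our main result,
Theorem \ref{main}, says that this is the only obstruction: once a
homomorphism distinguishes a single pair of functions whose epi-graphs
differ in a compact part of the region between the graphs of $g$ and
$h$, it is fractional linear on the corresponding component. For
$Cvx(K)$ and $Cvx_0(K)$ it suffices that one delta function, or one
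triangle function, is not collapsed (Theorems \ref{cvx} and
\ref{cvx0}). We do not classify the remaining homomorphisms, except on
$Cvx(\R^n)$, $n\ge2$, where they are constant (Corollary
\ref{legendre}).

As in \cite{AFM}, we construct a point map and identify it by a theorem
of Shiffman \cite{Shi}. The construction has to be different. Without
surjectivity, extremal elements need not go to extremal elements. The
dimension count of \cite{G1}, used also in \cite{AFM}, needs
uncountably many elements with the same pairwise intersection, and
these do not exist when $\epi h$ has interior. We work instead with the
faces of the image sets and with Carath\'eodory's theorem with one
prescribed point. That this theorem detects dimension in lattices of
convex sets was observed by Huhn and by Bergman, see \cite{Ber}. The
ideas of spreading a collapse from point to point, and of using second
countability, come from \cite{G1}.

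Section \ref{S2} treats a model lattice of polyhedra. In Section
\ref{S3} we find this model inside a general lattice of cones, and
continue the resulting local map. Sections \ref{S4}--\ref{S6} contain
the results on functions, with examples showing their limits.

\section{Embeddings of a lattice of polyhedra}\label{S2}
\subsection{Definitions and first observations}
We write $\R^+=[0,\infty)$ and $\one=(1,\dots,1)$. A convex body is a
compact convex set with non empty interior. A map on a subset of $\R^d$
is \emph{fractional linear} if it has the form
$x\mapsto(Ax+b)/(\iprod{c}{x}+r)$, where the denominator does not
vanish on the subset and the matrix
$\left(\begin{smallmatrix}A&b\\c^T&r\end{smallmatrix}\right)$ is
invertible. We use the following result, quoted also in
\cite[Section 5.4]{AFM}.

\begin{thm}[Shiffman \cite{Shi}]\label{shiff}
Let $d\ge2$, let $O\subseteq\R^d$ be open and connected, and let an open
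set of lines meeting $O$ be given, which covers $O$. If $F:O\to\R^d$ is
continuous and injective, and $F(l\cap O)$ is contained in a line for
each of the given lines $l$, then $F$ is fractional linear.
\end{thm}

Let $d\ge2$, and let $Q\subset\R^d$ be a product of bounded open
intervals. Put $\dn S=\conv S-(\R^+)^d$ and
\[\N(Q)=\{\dn S: S\subset Q\text{ is finite and non empty}\}.\]
This is a lattice under intersection and $C\vee D=\conv(C\cup D)$.
Indeed, if $R\subset Q$ is a closed box containing $S\cup S'$, then
$\dn S\cap\dn{S'}$ is generated by the vertices of the polytope
$\dn S\cap\dn{S'}\cap R$. The goal of this section is the following.

\begin{thm}\label{local}
Let $m\le d$, and let $\theta$ be an injective map from $\N(Q)$ to the
convex bodies in $\R^m$, which respects $\cap$ and $\vee$. Then $m=d$,
and there are an open ball $O\subset Q$ and a fractional linear map
$F:O\to\R^d$ such that
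\[F(x)\in\theta(C)\iff x\in C\qquad(x\in O,\ C\in\N(Q)).\]
\end{thm}

We may, and will, assume that
\begin{equation}\label{usc}
\theta(C)=\bigcap_{\varepsilon>0}\theta(C+\varepsilon\one),
\end{equation}
where only small $\varepsilon$ are meant. To see this, call the right
hand side $\theta^+(C)$. By compactness $\theta^+$ respects both
operations. It is injective, since $D\not\subseteq C$ gives
$\theta(D)\not\subseteq\theta(C+\varepsilon\one)$ for small
$\varepsilon$, and it satisfies \eqref{usc}. If $F$ works for
$\theta^+$, then it works for $\theta$: we have
$\theta(C)\subseteq\theta^+(C)$, and for $x\in C\cap O$ the points
$F(x-\varepsilon\one)\in\theta^+(C-\varepsilon\one)\subseteq\theta(C)$
tend to $F(x)$.

A half space $G=\{\iprod u\cdot\le t\}$ is called \emph{positive} if all
coordinates of $u$ are positive. In this section $G$ is always
positive. For a finite $S\subset G$ we have $\dn S\subseteq G$ and
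\begin{equation}\label{face}
\dn S\cap\partial G=\conv(S\cap\partial G).
\end{equation}
Consider the convex set
$\theta^\circ(G)=\bigcup\{\theta(C):C\in\N(Q),\ C\subset\inte G\}$.
The first lemma is an automatic continuity statement.

\begin{lem}\label{nojump}
If $C\in\N(Q)$ and $C\subseteq G$, then
$\theta(C)\subseteq\cl\theta^\circ(G)$.
\end{lem}
\noindent{\bf Proof.} It is enough to treat $C=\dn x$ with
$x\in Q\cap\partial G$. Call $D\in\N(Q)$ \emph{tame} if the convex set
$\bigcup_{\varepsilon>0}\theta(D-\varepsilon\one)$ is dense in
$\theta(D)$, or equivalently, contains $\inte\theta(D)$. The first form
shows that tame sets are closed under $\vee$, and the second that they
are closed under $\cap$. It suffices to find a tame $D$ with
$x\in D\subseteq G$.

The function $\mu(a)=\operatorname{vol}\theta\dn a$ is monotone, and by
\eqref{usc} it is upper-semi-continuous. The set $\dn a$ is tame exactly
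when $\mu(a)=\lim_\nu\mu(a-\one/\nu)$. This is a Borel condition, which
fails at most countably often on each line parallel to $\one$. So it
holds for almost every $a\in Q$. Using polar coordinates around $x$, we
see that for almost every direction $w$, the point $x$ lies in a segment
$[a,b]\subset Q$ parallel to $w$ with $\dn a,\dn b$ tame.

Let $u$ be the normal of $G$, and fix $w\ne0$ orthogonal to $u$. Choose
two directions $w_1,w_2$ as above, close to $w$, with
$\iprod u{w_1}>0>\iprod u{w_2}$, and let $[a_i,b_i]$ be the
corresponding segments. The vectors
\[u_i=u-\frac{\iprod u{w_i}}{\iprod w{w_i}}\,w\]
have positive coordinates, $u_i\perp w_i$, and $u\in[u_1,u_2]$. Since
$\iprod{u_i}{\cdot-x}\le0$ on $\dn{a_i,b_i}$, the set
$D=\dn{a_1,b_1}\cap\dn{a_2,b_2}$ is as required. \qed

\subsection{The point map}
\begin{defn} A point $y\in\R^m$ \emph{lies over} $x\in Q$ if
$y\in\theta(C)\Leftrightarrow x\in C$ for all $C\in\N(Q)$. Then $x$ is
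unique, and we write $x=\pi(y)$. The domain of $\pi$ is denoted by $Y$.
\end{defn}

For $x\in Q\cap\partial G$ we have
\begin{equation}\label{over}
y\text{ lies over }x\iff y\in\theta\dn x\setminus\theta^\circ(G),
\end{equation}
because $x\notin C$ implies $C\cap\dn x\subset\inte G$.

We say that a closed half space $H\subset\R^m$ \emph{bounds} $G$ if
$\theta(C)\subseteq H$ whenever $C\subseteq G$. Separating a point from
$\theta^\circ(G)$ and using Lemma \ref{nojump}, we get:
\begin{equation}\label{bound}
\text{if }C\subseteq G\text{ and }y\in\theta(C)\setminus\theta^\circ(G),
\text{ then }y\in\partial H\text{ for some }H\text{ bounding }G.
\end{equation}
If $H$ bounds $G$, then $C\mapsto\theta(C)\cap\partial H$ respects
$\cap$ and $\vee$ on the sets $C\subseteq G$. For a polytope
$S\subset Q\cap\partial G$ we write
$\psi(S)=\theta\dn S\cap\partial H$, and $\psi(\emptyset)=\emptyset$. A
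\emph{simplex} will mean a $(d-1)$-dimensional simplex in
$Q\cap\partial G$.

\begin{lem}\label{facet}
Suppose that $H$ bounds $G$, and that some $y_0\in\partial H$ lies over
some $x_0\in\partial G$. Then $m=d$, and the following hold.
\begin{enumerate}
\item[(a)] If $x_0$ is in the relative interior of a simplex $S$, then
$\psi(S)$ is a neighborhood of $y_0$ in $\partial H$.
\item[(b)] $\psi(x)\neq\emptyset$ for every $x\in Q\cap\partial G$.
\item[(c)] $\theta^\circ(G)\cap\partial H=\emptyset$, and
$\psi(S)\cap\psi(S')=\psi(S\cap S')$ for all polytopes $S,S'$ in
$Q\cap\partial G$.
\end{enumerate}
\end{lem}
\noindent{\bf Proof.} Let $v_1,\dots,v_d$ be the vertices of a simplex
as in (a). Then $y_0\in\conv\bigcup_i\psi(v_i)$, and no index can be
left out, since $x_0\notin\dn{v_j:j\ne i}$. So $y_0=\sum\lambda_iy_i$
with $y_i\in\psi(v_i)$ and all $\lambda_i>0$, and by Carath\'eodory's
theorem the $y_i$ are affinely independent. They lie in $\partial H$,
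which gives $m=d$ and (a). Any point of $Q\cap\partial G$ other than
$x_0$ can serve as $v_1$, which gives (b).

Suppose that $y'\in\theta(C)\cap\partial H$ with $C\subset\inte G$. Then
$y'\ne y_0$, and the ray from $y'$ through $y_0$ leaves $\conv\{y_i\}$
through a facet. Hence for some $i$,
\begin{equation}\label{exchange}
y_0\in\conv(\{y'\}\cup\{y_j:j\ne i\}).
\end{equation}
Thus $x_0\in C\vee\dn{v_j:j\neq i}$, contrary to \eqref{face}. This is
the first part of (c). For the second, write
$\dn S\cap\dn{S'}=\dn{S''}$ with $S''\subset Q$ finite. The points of
$S''\cap\inte G$ contribute nothing to $\theta\dn{S''}\cap\partial H$,
and the convex hull of the others is $S\cap S'$. \qed

\begin{lem}\label{interior}
If $y_0$ lies over $x_0$, and $b\in Q$ exceeds $x_0$ in every
coordinate, then $y_0\in\inte\theta\dn b$.
\end{lem}
\noindent{\bf Proof.} Otherwise some half space $H$ supports
$\theta\dn b$ at $y_0$. Replace $Q$ by the box $Q\cap\inte\dn b$. Now
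$H$ bounds every $G$. Take $G$ with $x_0\in\partial G$. By Lemma
\ref{facet}(b), $\theta\dn x$ meets $\partial H$ for some $x\ne x_0$ in
$Q\cap\partial G$. Tilt $G$ slightly about $x_0$, so that $x$ becomes an
interior point. The new half space violates Lemma \ref{facet}(c). \qed

\begin{lem}\label{open}
We have $m=d$, the set $Y$ is open and non empty, and $\pi$ is
continuous.
\end{lem}
\noindent{\bf Proof.} Fix $b\in Q$, and put $t_1=\iprod\one b$,
$G_t=\{\iprod\one\cdot\le t\}$, and
\[C_t=\dn b\cap G_t=\dn{b-(t_1-t)e_i:1\le i\le d}.\]
Let $t_0<t_1$ be such that these generating points belong to $Q$ for
$t\in[t_0,t_1]$. We claim that every
$y\in\theta\dn b\setminus\theta(C_{t_0})$ belongs to $Y$. Such points
exist, as $\theta$ is injective.

By \eqref{usc} there is a smallest $t\in(t_0,t_1]$ with
$y\in\theta(C_t)$. Put $G=G_t$. Any $C\subset\inte G$ satisfies
$C\cap\dn b\subseteq C_s$ for some $s\in[t_0,t)$, so
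$y\notin\theta^\circ(G)$. Choose $H$ by \eqref{bound}. Then $y$ is a
convex combination of points from the sets $\psi(v)$, where $v$ runs
over the vertices of $C_t$. One of these points is outside the convex
set $\theta^\circ(G)$, and by \eqref{over} it lies over its vertex.
Therefore Lemma \ref{facet} applies to $G$ and $H$, and $m=d$.

Call a simplex $S$ \emph{essential} if $y\in\psi(S)$, but
$y\notin\psi(S')$ for every facet $S'$ of $S$. By Lemma \ref{facet}(c),
a simplex containing $C_t\cap\partial G$ in its relative interior is
essential. Let $S$ be any essential simplex, with vertices
$v_1,\dots,v_d$ and longest edge $[v_1,v_2]$. As in the proof of Lemma
\ref{facet}, $y$ is in the relative interior of a $(d-1)$-dimensional
simplex with vertices $y_i\in\psi(v_i)$. For $c\in(v_1,v_2)$ let
$S_c=\conv\{c,v_3,\dots,v_d\}$. Two different sets $S_c$ intersect
within a facet of $S$, so $y\in\psi(S_c)$ for at most one $c$. Choose
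another $c$, in the middle third of the edge, and a point
$y'\in\psi(c)$. As in \eqref{exchange}, for some $i$ we get
$y\in\psi(\conv(\{c\}\cup\{v_j:j\ne i\}))$. Here $i\in\{1,2\}$, since
otherwise this set is a facet of $S$. So one of the two halves into
which $S_c$ cuts $S$ is essential: its facets are $S_c$ and subsets of
facets of $S$.

The new edges have length at most
$\frac{\sqrt7}3\operatorname{diam}S$, by the identity
\[|c-v_j|^2=(1-\lambda)|v_1-v_j|^2+\lambda|v_2-v_j|^2
-\lambda(1-\lambda)|v_1-v_2|^2\]
for $c=(1-\lambda)v_1+\lambda v_2$. Each step removes a longest edge, so
$\binom d2$ steps reduce the diameter by that factor. We obtain
essential simplices decreasing to a point $x\in Q\cap\partial G$. By
\eqref{usc}, $y\in\theta\dn x$, and by \eqref{over}, $y$ lies over $x$.
This proves the claim.

Finally, let $y_0$ lie over $x_0$. Use the claim with
$b=x_0+\varepsilon\one$ and $t_0=\iprod\one{x_0}-\varepsilon$. By Lemma
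\ref{interior}, $\inte\theta\dn b\setminus\theta(C_{t_0})$ is a
neighborhood of $y_0$. It lies in $Y$, and $\pi$ maps it into
$\dn b\setminus C_{t_0}$, whose diameter tends to $0$ with
$\varepsilon$. \qed

\subsection{Completing the proof}
\noindent{\bf Proof of Theorem \ref{local}.} For $u$ with positive
coordinates let $\tau_u=\iprod u{\pi(\cdot)}$. Given $y_0\in Y$, put
$x_0=\pi(y_0)$ and $G=\{\iprod u\cdot\le\tau_u(y_0)\}$. Let $H$ be any
half space bounding $G$ with $y_0\in\partial H$; one exists by
\eqref{bound}. We claim that near $y_0$,
\begin{equation}\label{sign}
\tau_u-\tau_u(y_0)\text{ is negative in }\inte H,\text{ zero on }
\partial H,\text{ and positive outside }H.
\end{equation}
The last part holds because $H$ bounds $G$. Take $S$ as in Lemma
\ref{facet}(a). Points of $\partial H$ near $y_0$ belong to
$\theta\dn S\setminus\theta^\circ(G)$, which gives the second part.
Points of $\inte H$ near $y_0$ are interior to the convex body
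$\theta\dn S$, so by Lemma \ref{nojump} they belong to
$\theta^\circ(G)$. This gives the first part.

By \eqref{sign}, the restriction of $\tau_u$ to a segment in $Y$ is
constant near any interior point of extremum. Hence it is constant if it
takes equal values at the two ends. Fix an open ball $Y_0\subseteq Y$.
We have shown that the level sets of each $\tau_u$ in $Y_0$ are convex,
and therefore so are the fibers of $\pi$ in $Y_0$.

These fibers are single points. Indeed, with $y_0,x_0,G,H$ as above, the
compact convex set $\psi(x_0)$ contains $y_0$. By \eqref{over} and Lemma
\ref{facet}(c), it equals $\pi^{-1}(x_0)\cap\partial H$. Let $y'$ be one
of its extreme points. By \eqref{sign} at $y'$, the fiber
$\pi^{-1}(x_0)$ coincides with $\psi(x_0)$ near $y'$. By \eqref{sign}
for $d$ independent vectors $u$, it also coincides near $y'$ with an
affine subspace. Thus $\psi(x_0)=\{y'\}$, and $y_0=y'$ is isolated in
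its fiber.

So $\pi$ is injective on $Y_0$. By invariance of domain it is a
homeomorphism onto an open connected set $O$; let $F$ be its inverse.
Consider the lines $l$ whose direction has both a positive and a
negative coordinate. They form an open family, and each is an
intersection of boundaries of positive half spaces. Hence $F(l\cap O)$
is convex. Being homeomorphic to a subset of a line, it lies in a line.
By Theorem \ref{shiff}, $F$ is fractional linear, and it remains to
replace $O$ by a ball. \qed

\section{Homomorphisms on lattices of cones}\label{S3}
\subsection{Definitions and first observations}
All cones are convex. Let $N\ge3$, let $A\ne\{0\}$ be a closed pointed
cone in $\R^N$, and let $W$ be an open cone with $0\notin W$ and
$A\subseteq\cl W$. Fix a connected component $U$ of $W\setminus A$. A
linear functional is \emph{admissible} if it is positive on
$A\setminus\{0\}$. Such functionals form an open convex set, which is
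dense in the dual cone of $A$.

For a compact $Z\subset U$, let $[Z]$ be the cone generated by
$A\cup Z$. Some admissible functional is positive on $Z$ (perturb one
which is positive on $W$), so $[Z]$ is closed and pointed. Also
$[Z]\setminus A\subseteq U$. Indeed, a point $p$ of this set lies in
$W$. An admissible functional negative at $p$ is negative at some
$z\in Z$, and then the segment from $p$ to $z$ lies in $W\setminus A$.

\begin{defn} Let $\C=\C(A,U)$ be the family of closed cones $C$ such
that $A\subseteq C\subseteq[Z]$ for some compact $Z\subset U$. It is a
lattice under $\cap$ and $+$.
\end{defn}

The lattice $\C$ has no largest element, since any $C\neq A$ in $\C$ has
an extreme ray in the open set $U$, and thus does not contain $U$.

If $v\in U$, then $\pm v\notin A$, so some admissible $\ell$ vanishes at
$v$. Its kernel meets $[v]$ only in $\R^+v$. Hence, for $C\in\C$,
\begin{equation}\label{corner}
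v\notin C\ \Longrightarrow\ \text{all functionals close to $\ell$ are
positive on }(C\cap[v])\setminus\{0\}.
\end{equation}
Two linearly independent points of $U$ are \emph{linked} if some
admissible functional vanishes at both. This is an open relation. As
$N\ge3$, each $v\in U$ is linked to some point, and all points near $v$
are linked to the same point. Since $U$ is connected, any two of its
points are joined by a finite chain of links.

\subsection{The non injective case}
\begin{prop}\label{collapse}
Let $\varphi$ be a non injective homomorphism from $\C$ to any lattice,
and let $C\in\C$. Then the family
$\mathcal F=\{D\in\C:D\subseteq C,\ \varphi(D)=\varphi(C)\}$, which is
closed under finite intersections, has intersection $A$.
\end{prop}
\noindent{\bf Proof.} Call $v\in U$ \emph{lost} if
$\varphi[v]=\varphi(C_v)$ for some $C_v\subset[v]$ in $\C$ with
$v\notin C_v$. If $\varphi(E)=\varphi(E')$ and $v\in E\setminus E'$,
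then $v$ is lost, with $C_v=[v]\cap E'$. In particular lost points
exist.

Let $v$ be lost, and let $z$ be linked to $v$ by $\ell$. Take
$z'=z-\varepsilon v\in U$. By \eqref{corner}, some functional close to
$\ell$ is non negative on $C_v$, positive at $z'$, and negative at $z$.
It is positive on a closed ball $V\subset U$ around $z'$. The cones
$E=[v]+[V]$ and $E'=C_v+[V]$ then satisfy
\begin{equation}\label{lost}
z\in\inte E\setminus E',\qquad\varphi(E)=\varphi(E').
\end{equation}
So $z$ is lost too. Following chains of links, we find that every
$z\in U$ has a pair $E,E'$ as in \eqref{lost}.

Suppose that $P=\bigcap\mathcal F\ne A$. Let $\lambda$ be a functional
positive on $C\setminus\{0\}$, and $\Sigma=\{\lambda=1\}$. Choose an
admissible $\ell$ which is negative somewhere on $P$. After a generic
perturbation, its minimum on $P\cap\Sigma$ is attained at a single point
$z$, and $z\in U$. Take $E,E'$ from \eqref{lost}. For $s\in(\ell(z),0)$
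close to $\ell(z)$, the inclusion
\[D\cap\Sigma\cap\{\ell\le s\}\subset\inte E\setminus E'\]
holds with $D=P$, and so by compactness with some $D\in\mathcal F$. The
cone $D_0=D\cap\{\ell\ge s\lambda\}$ belongs to $\C$. We have
$D=D_0+(D\cap E)$ and $D\cap E'\subseteq D_0$. Therefore
\[\varphi(D)=\varphi(D_0)\vee\varphi(D\cap E')=\varphi(D_0).\]
Thus $D_0\in\mathcal F$, although $z\notin D_0$, a contradiction. \qed

\begin{prop}\label{thin}
Let $\dim A\le N-2$. Let $\varphi$ be a homomorphism from $\C$ to a
lattice of relatively closed subsets of a set in a Euclidean space, in
which the meet is intersection. Then $\varphi$ is injective or constant.
\end{prop}
\noindent{\bf Proof.} Assume that $\varphi$ is not injective. Let
$v\in U\setminus\spn A$, and choose $p\in U\setminus\spn(A,v)$. For
small $|s|$ put $v_s=v+sp\in U$ and $C_s=[\{v_s,p\}]$. These cones
decrease with $s$. For each rational open ball, the $s$ for which
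$\varphi(C_s)$ meets the ball form an initial interval. Fix $s$ which is
not an end point of any of these countably many intervals. Then
$\varphi(C_s)\subseteq\cl\bigcup_\nu\varphi(C_{s+1/\nu})$.

Let $\Sigma$ be a hyperplane cutting $C_s$ in a compact base. By
Proposition \ref{collapse}, there are $E_\nu\subseteq C_{s+1/\nu}$ in
$\C$ with $\varphi(E_\nu)=\varphi(C_{s+1/\nu})$, such that
$E_\nu\cap\Sigma$ is within distance $1/\nu$ of $A\cap\Sigma$. The set
$\bigcup_\nu E_\nu\cap\Sigma$ is compact, so it generates a cone
$E\in\C$. We have
$\varphi(E)\supseteq\varphi(C_s)\supseteq\varphi[v_s]$. A functional
which vanishes on $A$ and at $v_s$, and is positive at $p$, is positive
on every $E_\nu\setminus A$. Hence $E\cap[v_s]=A$, and
$\varphi[v_s]=\varphi(A)$.

Using one positive and one negative $s$, we get $\varphi[v]=\varphi(A)$.
Every member of $\C$ is contained in a finite sum of such cones $[v]$,
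so $\varphi$ is constant. \qed

\subsection{The injective case}
For a cone $B\subseteq\R^{N'}$ containing $0$, let $\mathcal R(B)$ be
the lattice of its non empty relatively closed subcones, with the
operations $C\cap D$ and $B\cap\cl(C+D)$.

\begin{thm}\label{cones}
Let $N'\le N$, and let $\varphi:\C(A,U)\to\mathcal R(B)$ be an injective
homomorphism. Then $N'=N$, and there is $M\in GL_N$ such that
\[Mv\in\varphi(C)\iff v\in C\qquad(v\in U,\ C\in\C).\]
\end{thm}
\noindent{\bf Proof.} Put $d=N-1$. There are four steps.

\smallskip\noindent{\sl A copy of the model.} Fix $v_0\in U$. Choose
independent admissible functionals $\ell_1,\dots,\ell_d$ vanishing at
$v_0$, and a functional $k$ with $k(v_0)=1$. Use the coordinates
$\xi_i=-\ell_i$ and $\tau=\varepsilon k-\sum\ell_i$. For small
$\varepsilon>0$,
\[A\subseteq\{\xi\le0,\ \tau\le0\},\qquad
\{\xi\le0,\ \tau\ge0\}\subseteq U\cup\{0\}.\]
Let $Q=(-1,0)^d$. For $C\in\N(Q)$, let $\tilde C$ be the closed cone
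generated by $C\times\{1\}$. It meets $\{\tau=0\}$ in
$\Gamma=\{\xi\le0,\tau=0\}$. A segment from $A$ to $\tilde C$ meets
$\Gamma$, so
\[\iota(C):=A+\tilde C=(A+\Gamma)\cup\tilde C.\]
The first expression shows that $\iota:\N(Q)\to\C$ respects joins, and
the second that it is injective and respects intersections.

\smallskip\noindent{\sl Reduction to convex bodies.} Put
$\theta_0(C)=\cl\varphi(\iota C)$. This map is injective, since
$\varphi(\iota C)=B\cap\theta_0(C)$. The span and the lineality space of
$\theta_0\dn x$ increase as $x$ moves up the diagonal of $Q$. So there
are diagonal points $a<b$ with the same span $X$ and the same lineality
space $\Lambda$. Replace $Q$ by the open box between $a$ and $b$. The
cones $\varphi(\iota C)$ now lie in $X$ and have a common interior point
there, so $\theta_0$ respects intersections, as well as closed sums.
Cut the cones $\theta_0(C)/\Lambda$ by a hyperplane which gives a
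compact base of the pointed cone $\theta_0\dn b/\Lambda$. We obtain a
map as in Theorem \ref{local}, with $m=\dim(X/\Lambda)-1\le d$.

Therefore $N'=N$, $X=\R^N$ and $\Lambda=\{0\}$. The fractional linear
map lifts to $M\in GL_N$ such that
$Mz\in\theta_0(C)\Leftrightarrow z\in\iota C$, for all $z$ in the open
cone $O_1$ over $O\times\{1\}$. The open set $MO_1$ lies in
$\theta_0\dn b$, hence in $\varphi(\iota\dn b)\subseteq B$. So
$\theta_0(C)$ may be replaced here by $\varphi(\iota C)$. Applying
$M^{-1}$ to the target, we assume from now on that $M$ is the identity.

Call $v\in U$ \emph{regular} if it has an open neighborhood
$O'\subseteq U$ with $\varphi(C)\cap O'=C\cap O'$ for \emph{all}
$C\in\C$. We must show that every point of $U$ is regular.

\smallskip\noindent{\sl The points of $O_1$ are regular.} Let
$z=(\zeta,1)\in O_1$. Put $D=\iota\dn\zeta$, and
$D_s=\iota\dn{\zeta-se_i:1\le i\le d}$ for small $s>0$. We know that
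$z\in\varphi(D)$ and $z\notin\cl\varphi(D_s)$. If $z\notin C$, then
$C\cap D\subseteq D_s$ for small $s$, so $z\notin\varphi(C)$. In the
other direction, $D=D_s+[z]$, and since $\cl\varphi(D)$ is pointed,
\[\cl\varphi(D)=\cl\varphi(D_s)+\cl\varphi[z].\]
This cone agrees with $D$ near $z$, so $z$ spans one of its extreme
rays. Hence $z\in B\cap\cl\varphi[z]=\varphi[z]$, and $z\in\varphi(C)$
whenever $z\in C$.

\smallskip\noindent{\sl Continuation.} First we note that
\begin{equation}\label{half}
\text{if }k\ge0\text{ on }C\text{ and }\ker k\text{ contains a regular
point, then }k\ge0\text{ on }\varphi(C).
\end{equation}
Indeed, let $v$ be that point and $p\in\varphi(C)$. For small
$\varepsilon>0$ the point $v+\varepsilon p$ lies in $\varphi(C+[v])$,
hence in $C+[v]$, and so $k(p)\ge0$.

Let $w$ be regular, and let $z$ be linked to $w$ by $\ell$. The regular
points form an open set, so \eqref{half} is available for every $k$
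close to $\ell$. Those $k$ which are positive at $w$ and $z$ form a non
empty open set. Thus $\varphi[w]$ and $\varphi[z]$ lie in one closed
pointed cone, and the sum of their closures is closed. For small
$\varepsilon>0$ the point $w+\varepsilon z$ is regular, so it belongs to
$\varphi([w]+[z])$, and
\[w+\varepsilon z=p+q,\qquad p\in\cl\varphi[w],\quad
q\in\cl\varphi[z].\]
By \eqref{half}, $\ell(p)=\ell(q)=0$. For any functional $j$ with
$j(z)\ge0$, applying \eqref{half} to $\ell+\delta j$ with small
$\delta>0$ gives $j(q)\ge0$. So $q\in\R^+z$, and likewise $p\in\R^+w$.
By independence $q=\varepsilon z$, that is, $z\in\cl\varphi[z]$.

This holds for all points linked to $w$, in particular on a closed ball
$V$ around $z$. So $z$ is interior to $\cl\varphi[V]$, whence
$z\in\varphi[V]\subseteq B$ and $z\in\varphi[z]$. On the other hand, if
$z\notin C$, then by \eqref{corner} some $k$ close to $\ell$ is negative
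at $z$ and non negative on $C\cap[z]$. By \eqref{half},
$z\notin\varphi(C)\cap\varphi[z]$, so $z\notin\varphi(C)$. Thus the open
set of points linked to $w$ consists of regular points. Chains of links
complete the proof. \qed

\section{Convex functions between two given functions}\label{S4}
\subsection{Introduction}
For a non empty convex set $K\subseteq\R^n$, $n\ge1$, the class $Cvx(K)$
consists of the convex functions $K\to\R\cup\{+\infty\}$ which are
lower-semi-continuous on $K$, and the constant $-\infty$. We put
$\epi f=\{(x,y)\in K\times\R:f(x)\le y\}$. The largest member of the
class below both $f_1$ and $f_2$ is denoted by $\hinf\{f_1,f_2\}$. For
$p=(x,y)$, the function $\delta_p$ equals $y$ at $x$ and $+\infty$
elsewhere, and $1_S$ equals $0$ on $S$ and $+\infty$ elsewhere. A
transform $\T$ is a \emph{homomorphism} if for all $f_1,f_2$ in its
domain,
\[\T\max\{f_1,f_2\}=\max\{\T f_1,\T f_2\},\qquad
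\T\hinf\{f_1,f_2\}=\hinf\{\T f_1,\T f_2\}.\]

\begin{defn} For $g\le h$ in $Cvx(K)$, let
$[g,h]=\{f\in Cvx(K):g\le f\le h\}$. The \emph{gap} of this interval is
the open set $\Omega=\inte(\epi g)\setminus\epi h$. The interval is
\emph{non degenerate} if $\Omega\ne\emptyset$ and $\cl(\epi h)$ contains
no line.
\end{defn}

When $K$ has interior, this includes $Cvx(K)=[-\infty,+\infty]$,
$Cvx_0(K)=[1_K,1_{\{0\}}]$, and the classes $Cvx_T(K)=[1_K,1_T]$ of
\cite{AFM} with $T\subsetneq K$ compact.

\begin{thm}\label{main}
Let $[g,h]\subseteq Cvx(K)$ be a non degenerate interval, where
$K\subseteq\R^n$, and let $\Omega_0$ be a connected component of its
gap. Let $K'\subseteq\R^m$ be convex, $m\le n$, and let
$\T:[g,h]\to Cvx(K')$ be a homomorphism. Then exactly one of the
following holds.
\begin{enumerate}
\item[(a)] $\T f_1=\T f_2$ whenever the symmetric difference of
$\epi f_1$ and $\epi f_2$ is contained in a compact subset of
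$\Omega_0$.
\item[(b)] $m=n$, and there is a fractional linear map
$F:\Omega_0\to K'\times\R$ such that for all $f\in[g,h]$,
\[\epi(\T f)\cap F(\Omega_0)=F(\epi f\cap\Omega_0).\]
\end{enumerate}
\end{thm}

\begin{thm}\label{iso}
Let $[g_i,h_i]\subseteq Cvx(K_i)$, $K_i\subseteq\R^{n_i}$, be non
degenerate intervals with gaps $\Omega_i$, and let
$\T:[g_1,h_1]\to[g_2,h_2]$ be an order preserving isomorphism. Then
$n_1=n_2$, and there is a homeomorphism $F:\Omega_1\to\Omega_2$,
fractional linear on each component, such that for all $f$,
\[\epi(\T f)\cap\Omega_2=F(\epi f\cap\Omega_1).\]
The transform $\T$ is determined by $F$.
\end{thm}

\begin{rem} The bound $m\le n$ is needed. The homomorphism
$(\T f)(x,s)=f(x)$ from $Cvx(K)$ to $Cvx(K\times\R)$ is injective, and
satisfies neither (a) nor (b).
\end{rem}

\begin{exm} One cannot ask $F$ to carry whole epi-graphs, even for
isomorphisms. Let $P$ and $T_2$ be the triangles with base
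$[0,1]\times\{0\}$ and apexes $(\frac12,\frac12)$ and $(\frac12,-1)$,
let $T_1=[0,1]\times[-1,0]$, and put $K_i=T_i\cup P$. Restriction to $P$
identifies both classes $Cvx_{T_i}(K_i)$ with the non negative members
of $Cvx(P)$ which vanish on the base. So they are isomorphic, although a
triangle is not a fractional linear image of a square. In
\cite[Section 5.4]{AFM}, where $T_i,K_i$ are compact and the gap is
connected, the description of isomorphisms should therefore be read as a
statement about the gap. Theorem \ref{iso} gives this statement without
compactness or connectedness.
\end{exm}

\subsection{From functions to cones}\label{dict}
Let $N=n+2$, with coordinates $(x,y,t)$ on $\R^N$, and let $e=(0,1,0)$.
We identify $\R^{n+1}$ with $\{t=1\}$. For $f\in Cvx(K)$ put
\[c(f)=\R^+e\cup\{t(x,y,1):t>0,\ (x,y)\in\epi f\},\qquad
\hat f=\cl c(f),\]
and let $B_K=c(-\infty)$. Every $f\ne-\infty$ is a supremum of affine
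functions. The cones $c(f)$ with $f\ne-\infty$ are exactly the members
of $\mathcal R(B_K)$ which contain $e$ and whose closure omits $-e$. The
map $c$ turns $\max$ into intersection. It turns $\hinf$ into the join
of $\mathcal R(B_K)$, provided that this $\hinf$ is not $-\infty$.

For a non degenerate interval, take $A=\hat h$ and $W=\inte\hat g$. Then
$A$ is pointed, and $W\setminus A$ is the union of the open rays through
$\Omega$. Let $U$ be its component corresponding to $\Omega_0$. For
$C\in\C(A,U)$ we have $C\cap B_K=c(h)\cup(C\cap U)=c(f_C)$ for a unique
$f_C\in[g,h]$, and $\hat f_C=C$. Thus $C\mapsto f_C$ is injective, and
turns $\cap$ and $+$ into $\max$ and $\hinf$. Given $\T$, we define
\[\varphi(C)=c(\T f_C).\]
This is a homomorphism from $\C$ to the lattice $c(Cvx(K'))$, ordered by
inclusion.

\smallskip\noindent{\bf Proof of Theorem \ref{main}.} The cones $D$ and
$D_s$ in the proof of Theorem \ref{cones} give two distinct functions
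whose epi-graphs differ within a compact subset of $\Omega_0$. So (a)
and (b) exclude each other, and (a) fails for injective $\T$.

Suppose that $\varphi$ is not injective, and that $\epi f_1$ and
$\epi f_2$ agree outside a compact $Z\subset\Omega_0$. By Proposition
\ref{collapse}, some $E\in\C$ misses $Z$ and satisfies
$\T f_E=\T f_{[Z]}$. For $f=\max\{f_1,f_2\}$ and $i=1,2$ we have
\[f_i=\hinf\{f,\max\{f_i,f_{[Z]}\}\},\qquad
f=\hinf\{f,\max\{f_i,f_E\}\}.\]
Hence $\T f_1=\T f=\T f_2$, which is (a).

Suppose that $\varphi$ is injective. As $\C$ has no largest element,
$\T f_C$ is never $-\infty$. So $\varphi$ is a homomorphism into
$\mathcal R(B_{K'})$, and Theorem \ref{cones} gives $m=n$ and
$M\in GL_N$. Let $f\in[g,h]$ and $v\in U$. Then
$\max\{f,f_{[v]}\}=f_C$ for $C=\hat f\cap[v]$, and $Mv\in\varphi[v]$.
Therefore
\begin{equation}\label{trace}
Mv\in c(\T f)\iff Mv\in\varphi(C)\iff v\in c(f).
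\end{equation}
The open set $MU$ lies in $B_{K'}$, so $t>0$ on it. Thus $M$ induces a
fractional linear map on $\Omega_0$, and \eqref{trace} is (b). \qed

\smallskip\noindent{\bf Proof of Theorem \ref{iso}.} Both $\T$ and
$\T^{-1}$ are injective homomorphisms. Applying Theorem \ref{main} to
one which does not raise the dimension, we get $n_1=n_2$. Now apply it
to both, on every component. This gives $F$ on $\Omega_1$ with
$p\in\epi f\Leftrightarrow F(p)\in\epi(\T f)$. Its image is an open
subset of $\epi g_2\setminus\epi h_2$, so it lies in $\Omega_2$. In the
same way we get $F':\Omega_2\to\Omega_1$. The points $p$ and
$p'=F'(F(p))$ belong to the same epi-graphs, so $p=a+\lambda p'$ and
$p'=a'+\lambda'p$, with $a,a'\in A$ and $\lambda,\lambda'\ge0$. An
admissible functional vanishing at $p$ shows that $a=0$, so $p=p'$. By
symmetry $F'=F^{-1}$.

If $\epi f$ meets $\Omega_1$, then $\epi(\T f)$ meets $\inte\epi g_2$,
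so it is the relative closure of
$\epi h_2\cup F(\epi f\cap\Omega_1)$. For any other $f\ne h_1$, choose
$p_\nu\in\Omega_1$ tending to a point of $\epi f\setminus\epi h_1$.
Comparing affine minorants, we get
$f=\sup_\nu\hinf\{f,\delta_{p_\nu}\}$. Since $\T$ respects suprema and
$\T h_1=h_2$, it is determined by $F$. \qed

\subsection{Reaching the boundary}
In the next two sections we improve \eqref{trace} to a formula for the
whole epi-graph. Both use the following lemma.

\begin{lem}\label{whole}
Assume that the gap is connected and that \eqref{trace} holds. Put
$\Phi(f)=M^{-1}\widehat{\T f}$.
\begin{enumerate}
\item[(a)] Let $f\ne-\infty$. If a functional $k$ is non negative on
$\hat f$ and vanishes at a point of $U$, then it is non negative on
$\Phi(f)$.
\item[(b)] Suppose that $\dim A\le N-2$, that $A=c(h)=\Phi(h)$, and that
$\Phi(f)\subseteq\hat f$ for all $f\ne-\infty$. Then $\Phi(f)=\hat f$
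for all $f\ne-\infty$.
\end{enumerate}
\end{lem}
\noindent{\bf Proof.} (a) Let $v\in\Omega$ with $k(v)=0$, and put
$f'=\hinf\{f,\delta_v\}$. Then $f'\ne-\infty$, so $k\ge0$ on $c(f')$. If
$Mp\in c(\T f)$, then $M(v+\varepsilon p)\in c(\T f')$. By
\eqref{trace}, $v+\varepsilon p\in c(f')$ for small $\varepsilon>0$, and
so $k(p)\ge0$.

(b) Let $z\in c(f)\setminus A$. Since $t(z)>0$, also $-z\notin A$.
Choose $v\in U\setminus\spn(A,z)$. The pointed cones $A+\R^+z$ and
$A+\R^+v$ correspond to functions $f_1,f_2\in[g,h]$, and their sum,
which is pointed, to $f_3=\hinf\{f_1,f_2\}$. By assumption $\Phi(f_3)$
is pointed. So $\T f_3\ne-\infty$ and $\Phi(f_3)=\Phi(f_1)+\Phi(f_2)$.
This cone contains $z+v\in U$, by \eqref{trace}. Write
\[z+v=(a+\lambda z)+(a'+\lambda'v),\qquad a,a'\in A,\]
where the first summand is in $\Phi(f_1)$. Then $\lambda'=1$ and
$(1-\lambda)z=a+a'$, which forces $\lambda=1$ and $a=a'=0$. Hence
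$z\in\Phi(f_1)\subseteq\Phi(f)$. Since also
$A=\Phi(h)\subseteq\Phi(f)$, we get $\hat f\subseteq\Phi(f)$. \qed

\section{All convex functions on a window}\label{S5}
The next theorem removes from \cite[Theorem 4.3]{AFM} both the
injectivity and the assumptions on infinite families.

\begin{thm}\label{cvx}
Let $K\subseteq\R^n$ and $K'\subseteq\R^m$ be convex, $m\le n$, and let
$\T:Cvx(K)\to Cvx(K')$ be a homomorphism. Assume that
$\T\delta_p\ne\T(+\infty)$ for one point $p\in\inte K\times\R$. Then
$m=n$, and there is a fractional linear map
$F:K\times\R\to K'\times\R$ such that for every $f\ne-\infty$,
\[\epi(\T f)=\cl F(\epi f)\cap(K'\times\R).\]
If $n\ge2$, or if $\T$ respects countable suprema, then
$\epi(\T f)=F(\epi f)$ for these $f$.
\end{thm}

\begin{rem} None of the qualifications can be dropped. If $K$ is compact
and $x_0$ is an extreme point, then sending $f$ to the constant function
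$f(x_0)$ is a non constant homomorphism. If $K$ is bounded, extend each
$f\ne-\infty$ to $\R^n$ by closing its epi-graph, and send $-\infty$ to
$-\infty$. For compact $K$ this is a homomorphism, and the formula fails
at $-\infty$. For $K=(0,1)$ it is a homomorphism for which the closure
is needed.
\end{rem}

\noindent{\bf Proof of Theorem \ref{cvx}.} Here $A=\R^+e$ and
$\Omega=\inte K\times\R$. The map $\varphi$ is not constant, so by
Proposition \ref{thin} it is injective, and \eqref{trace} holds. For
$f\ne-\infty$, the cone $\hat f$ is an intersection of half spaces
$\{k\ge0\}$ with $k(e)>0$. Each such $k$ vanishes somewhere on
$U=U+\R e$. By Lemma \ref{whole}(a), $\Phi(f)\subseteq\hat f$. Taking
$f=+\infty$ we find $M^{-1}e\in\Phi(+\infty)\subseteq A$, so
$\Phi(+\infty)=A=MA$. Lemma \ref{whole}(b) gives
\[\widehat{\T f}=M\hat f\qquad(f\ne-\infty).\]
In particular $\T(+\infty)=+\infty$. For $p\in K\times\R$, the cone
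$\widehat{\T\delta_p}=\R^+e+\R^+Mp$ is two dimensional. So $\T\delta_p$
is finite somewhere, and $Mp$ is a positive multiple of a point
$F(p)\in K'\times\R$. This proves the first formula.

Suppose that $q\in\epi(\T f)\setminus F(\epi f)$, and put $z=M^{-1}q$.
Then $z\in\cl W$ and $z\notin B_K\cup\R e$, so
$(A+\R^+z)\cap B_K=A$. For $v\in U\setminus\spn(e,z)$, define $f^v$ by
$c(f^v)=(A+\R^+z+\R^+v)\cap B_K$. The closure of this cone contains $z$,
so $q\in\epi(\T f^v)$. If $n\ge2$, choose $v,v'$ with $e,z,v,v'$
independent. Then $\max\{f^v,f^{v'}\}=+\infty$, which contradicts
$\T(+\infty)=+\infty$. If $\T$ respects countable suprema, use
$\sup_\nu f^{z+v/\nu}=+\infty$ instead. \qed

\smallskip On the whole space we obtain the theorems of \cite{AM} with
no invertibility assumption. Let $\mathcal L$ denote the Legendre
transform.

\begin{cor}\label{legendre}
Let $n\ge2$. A non constant homomorphism $\T:Cvx(\R^n)\to Cvx(\R^n)$ has
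the form
\[(\T f)(x)=\alpha f(Bx+v_0)+\iprod{v_1}x+\beta,\]
with $\alpha>0$, $B\in GL_n$, $v_0,v_1\in\R^n$ and $\beta\in\R$. A non
constant transform which interchanges $\max$ and $\hinf$ of pairs has
the same form, with $\mathcal Lf$ in place of $f$.
\end{cor}
\noindent{\bf Proof.} If Theorem \ref{cvx} applies, then $F$ is defined
on all of $\R^{n+1}$, so it is affine. It preserves the upward
direction, which gives the formula; for $f=-\infty$ it follows by
monotonicity.

Otherwise $\T\delta_p=\T(+\infty)$ for all $p$. Let $r$ be affine on a
closed ray and $+\infty$ elsewhere, and let $p$ be the end point of its
graph. Let $r'$ be a translate of $r$, supported on a disjoint ray. Then
$r\ge\hinf\{r',\delta_p\}$, so $\T r\ge\T r'$ and
$\T r=\T\max\{r,r'\}=\T(+\infty)$. The constant $-\infty$ is the $\hinf$
of two such functions, decreasing along opposite rays. Thus
$\T(-\infty)=\T(+\infty)$, and $\T$ is constant. For the last statement,
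consider $\T\circ\mathcal L$. \qed

\section{Geometric convex functions on a window}\label{S6}
For convex $K\ni0$, the class $Cvx_0(K)$ consists of the non negative
members of $Cvx(K)$ which vanish at $0$. For $x\in K\setminus\{0\}$ and
$y>0$, let $\lhd^{x,y}=\hinf\{1_{\{0\}},\delta_{(x,y)}\}$ be the
triangle function of \cite{AFM}. In this class the point map may be
singular on the boundary, as $(x,y)\mapsto(x/y,1/y)$ is. So we state the
global formula in terms of the closed cones $\hat f$.

\begin{thm}\label{cvx0}
Let $n\ge2$ and $m\le n$, let $K\subseteq\R^n$ and $K'\subseteq\R^m$ be
convex sets containing $0$, and let $\T:Cvx_0(K)\to Cvx_0(K')$ be a
homomorphism. Assume that $\T\lhd^{x,y}\ne\T1_{\{0\}}$ for one triangle
with $x\in\inte K$. Then alternative {\rm(b)} of Theorem \ref{main}
holds on the whole gap. Moreover, the matrix $M\in GL_{n+2}$ of the
fractional linear map satisfies
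\[\widehat{\T f}=M\hat f\qquad\text{for all }f\in Cvx_0(K)\]
in each of the following cases: $n\ge3$; $\partial K$ contains no
segment with end point $0$; $\T$ is bijective.
\end{thm}

The last case is the setting of \cite[Theorem 5.2]{AFM}. In the plane,
some such condition is necessary for the global formula, even when $\T$
is injective.

\begin{exm} Let $K=\conv\{0,e_1,e_2\}$, $P=\conv\{0,e_1,-e_2\}$ and
$K'=K\cup P$. Extend $f\in Cvx_0(K)$ to $P\setminus K$ by $0$ if
$f(e_1)=0$, and by $+\infty$ otherwise. In the first case $f$ vanishes
on the common edge, and the extension is $\hinf\{f,1_P\}$. The maximum
of two functions vanishes at $e_1$ exactly when both do, and their
$\hinf$ exactly when one of them does. So we have an injective
homomorphism. It sends $1_{[0,e_1]}$ to $1_P$, which no matrix can do.
\end{exm}

\noindent{\bf Proof of Theorem \ref{cvx0}.} Now
$A=\{(0,y,t):y,t\ge0\}$ has codimension $n\ge2$. So $U=W\setminus A$ is
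connected and dense in $W$, and a functional which takes both signs on
$W$ vanishes somewhere on $U$. By Proposition \ref{thin}, $\varphi$ is
injective, and \eqref{trace} holds. This is the first assertion.

For the second, it suffices to prove that $\Phi(f)\subseteq\hat f$ for
all $f$. Indeed, this gives
$A\subseteq\widehat{\T1_{\{0\}}}\subseteq MA$, so $A$ and $MA$ span the
same plane. Since $MA\subseteq\cl MU\subseteq\{y,t\ge0\}$, we get
$MA=A$ and $\Phi(1_{\{0\}})=A$, and Lemma \ref{whole}(b) applies.

\smallskip\noindent{\sl The bijective case.} By the proof of Theorem
\ref{iso}, $M$ maps gap onto gap, so $\Phi(f)\subseteq\cl W$. Let
$k\ge0$ on $\hat f$. If $k\ge0$ on $W$, then $k\ge0$ on $\Phi(f)$.
Otherwise, for small $\varepsilon>0$, the functional $k+\varepsilon t$
is negative somewhere on $W$, and positive at $(0,0,1)\in\cl W$. Apply
Lemma \ref{whole}(a) to it, and let $\varepsilon\to0$.

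\smallskip\noindent{\sl The other two cases.} For each
$z=(x,y,t)\in\cl W$, some hyperplane of $\R^n$ through $0$ and $x$ meets
$\inte K$. This is clear if $n\ge3$ or $x=0$. Otherwise
$[0,\varepsilon x]\subseteq\cl K$ for small $\varepsilon>0$, and by
assumption this segment meets $\inte K$. So there is a functional $j_z$
which vanishes on $A$ and at $z$, and takes both signs on $W$.

Assume first that $\hat f$ is pointed, and let $k$ be positive on
$\hat f\setminus\{0\}$. For each unit vector $z\in\hat f$, multiply
$j_z$ by a large constant, so that $k+j_z$ and $k-j_z$ both change sign
on $W$. By compactness, finitely many of the cones
$\hat f\cap\{k\ge|j_z|\}$ cover $\hat f$. They contain $A$, so their
intersections with $B_K$ correspond to functions $f_i\in Cvx_0(K)$, and
$f=\hinf_i f_i$. By Lemma \ref{whole}(a), both functionals $k\pm j_z$
are non negative on the corresponding $\Phi(f_i)$, and hence so is $k$.
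Therefore $k\ge0$ on $\Phi(f)=\cl\sum_i\Phi(f_i)$. As $k$ was arbitrary,
$\Phi(f)\subseteq\hat f$.

A general $f$ is the $\hinf$ of its restrictions to the $2^n$ closed
orthants. Their cones are pointed, so the inclusion holds for $f$ as
well. \qed

\end{document}
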